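\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{numpar}{9pt}{9pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2.}\thmnote{ #3.}}
\newtheoremstyle{numthm}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}
  {\thmnumber{#2.} \thmname{#1.}}
\theoremstyle{numpar}
\newtheorem{para}{}[subsection]
\theoremstyle{numthm}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\numberwithin{equation}{para}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vdim}{\operatorname{vdim}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

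\title{Vertex induction as a limit of pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertex induction is an operation on the homology of moduli stacks,
due to Bu, which extends Joyce's vertex algebras to non-linear moduli
problems. Its basic property is functoriality. This paper gives a
short proof of that property, in full generality.

We show that vertex induction is obtained from translation and
pushforward by conjugating with the Chern polynomial of the
obstruction theory, and then setting the variable of this polynomial
to zero. In a composite the conjugating factors cancel, so no identity
between equivariant Euler classes is needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\stepcounter{subsection}

\begin{para}
\emph{Vertex induction}, defined by Bu~\cite{bu}, attaches to a map of
moduli spaces a meromorphic family of maps between their homology
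groups. Its prototype is the product in the vertex algebras that
Joyce~\cite{joyce-hall,joyce-wc} constructed from moduli stacks of
linear categories, and used to state wall-crossing formulae.
Direct sum maps give back these vertex algebras, and moduli of
orthogonal or symplectic objects give twisted modules over them.
\end{para}

\begin{para}
The main result of~\cite{bu} is that vertex induction is a functor.
It is stated there for spaces as Theorem~4.2.3, and for algebraic
stacks as Theorem~4.3.7. It contains the associativity of the algebras
and modules just mentioned. We give a new proof of both statements,
with the same hypotheses, in Theorems~\ref{thm-main}
and~\ref{thm-stack}.
\end{para}

\begin{para}[The idea]
Let $f\colon X\to Y$ be a map of spaces with obstruction theories
$\TT_X$ and $\TT_Y$, and put $\nu_f=f^*\TT_Y-\TT_X$. Vertex induction
along~$f$ is
\[
  V(f)(z)=f_*\circ\tau_X(z)\circ\bigl((-)\cap e_z(-\nu_f)\bigr)\ ,
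\]
where $\tau_X(z)$ is a translation operator and $e_z$ is an equivariant
Euler class. Without the last factor, functoriality would be obvious.
It would also be obvious if $\TT_X$ and $\TT_Y$ had invertible Euler
classes, since $V(f)(z)$ would then be a conjugate of
$f_*\circ\tau_X(z)$.

Such Euler classes do not exist in general. However, the cap product
$C_X$ with the Chern polynomial
$\sum_i t^{\rank\TT_X-i}\,c_i(\TT_X)$ is invertible as soon as $t$ is.
We show that
\begin{equation}\label{eq-intro}
  V(f)(z)=\Bigl[\,C_Y^{-1}\circ f_*\circ\tau_X(z)\circ C_X\,\Bigr]_{t=0}\ .
\end{equation}
The bracket is a power series in~$z$, and it is functorial because
adjacent factors $C$ and $C^{-1}$ cancel. The poles of $V(f)$ appear
because series such as $t^{-1}-t^{-2}z+\cdots=(t+z)^{-1}$ are summed
before $t$ is set to zero.
\end{para}

\begin{para}[Comparison with the original proof]
Bu computes $V(g)(z)\circ V(f)(w)$ directly. The tool is a commutation
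rule between $\tau(w)$ and $e_z(E)$, in two sets of variables
\cite[Lemma~2.3.4]{bu}. To use it, one pulls $e_z(-\nu_g)$ back to~$X$
and re-expresses it in the weights of the torus of~$X$. One then moves
it past the translation, shifts the variable of $e_w(-\nu_f)$, and
multiplies the two Euler classes. Some care is also needed with the
weight zero part of $-f^*\nu_g$. The rule assumes that it is a vector
bundle, whereas the definitions present it only as a difference of two.

Our proof has none of these steps. Its one computation,
Lemma~\ref{lem-limit}, concerns a single morphism and a single torus.
That computation uses the Whitney formula and the formula for
tensoring with a line bundle, which the original proof also uses.
The passage to $t=0$ needs only the exactness of localization.
Composites of every length, and the two translation axioms for
$V(f)$, are obtained together.
\end{para}

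\begin{para}[Earlier work]
Joyce's vertex algebra is a twist of one without poles.
Latyntsev~\cite[\S3]{latyntsev} explains this in terms of
Borcherds' bicharacters~\cite{borcherds}, and interprets $e_z(E)$ as
the pullback, along the action map, of a would-be Euler class of~$E$.
For quivers, Jindal, Kaubrys and Latyntsev~\cite{jkl} realize that
class in a localized cohomology ring. Gross, Joyce and
Tanaka~\cite[\S2.5]{gjt} use cap products with Euler classes of vector
bundles to define morphisms of Joyce vertex algebras, and $C_X$ is a
relative of these morphisms.

Making an Euler class invertible with an auxiliary parameter, and
removing the parameter at the end, is a familiar device in
Gromov--Witten theory; see Coates and Givental~\cite{cg}. Our
contribution is to apply it to the obstruction theories themselves,
which gives~\eqref{eq-intro}, and to deduce functoriality from this.
\end{para}

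\begin{para}[Note]
The definitions and the two theorems below are those of~\cite{bu}, but
no result of that paper is used in the proofs. The real and
$K$-theoretic variants in \cite[\S5]{bu} are separate statements, which
we do not discuss.
\end{para}

\section{The setting}

\subsection{Vertex spaces}

\begin{para}[Formal power series]
Let $z$ be a variable in a finite-dimensional $\Q$-vector
space~$\Lambda$. For a vector space~$V$, let $V\ps{z}$ be the space of
power series in the coordinates of~$z$, and let $V\ls{z}$ be its
localization at the non-zero elements of $\Q\ps{z}$. The coordinates
of~$z$ have degree~$-2$.

Given several such variables, $\iota$ denotes expansion in
$V\ls{z_n}\cdots\ls{z_1}$, where each $z_i$ is treated as small
compared with $z_{i+1},\dotsc,z_n$. All our denominators will be
products of linear forms, and for these, $\iota$ is written out in
\S\ref{para-series}.
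\end{para}

\begin{para}[Vertex spaces]
Following \cite[\S4.1]{bu}, a \emph{vertex space} $(\Lambda,V,\tau)$
consists of a space $\Lambda$ as above, a $\mathbb{Z}$-graded
$\Q$-vector space~$V$, and a graded linear map
$\tau(z)\colon V\to V\ps{z}$ with $\tau(0)=\id$ and
$\tau(z)\circ\tau(w)=\tau(z+w)$.

By a \emph{premap} $\phi\colon(\Lambda,V,\tau)\to(\Lambda',V',\tau')$
we mean a linear map $\phi^\sharp\colon\Lambda'\to\Lambda$ together
with a graded linear map $\phi(z)\colon V\to V'\ls{z}$, where
$z\in\Lambda$. The \emph{identity} is the premap $(\id_\Lambda,\tau(z))$.
\end{para}

\begin{para}[Composition]\label{para-comp}
A premap $\psi$ is the \emph{composite} of a chain of premaps
$\phi_1,\dotsc,\phi_n$ if
$\psi^\sharp=\phi_1^\sharp\cdots\phi_n^\sharp$ and
\begin{equation}\label{eq-comp}
  \phi_n(z_n)\circ\cdots\circ\phi_1(z_1)=\iota\,\psi(\zeta)\ ,
\end{equation}
where each operator acts on the coefficients of the series produced by
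the previous ones, and
\[
  \zeta=z_1+\phi_1^\sharp z_2+\cdots
        +\phi_1^\sharp\cdots\phi_{n-1}^\sharp z_n\ .
\]
A \emph{map} of vertex spaces is a premap $\phi$ which is the composite
of both chains $(\id,\phi)$ and $(\phi,\id)$. These two conditions are
the translation axioms of \cite[\S4.1.4]{bu}.

Composites need not exist, so vertex spaces and their maps form only a
\emph{paracategory}, denoted by $\mathsf{VS}_\Q$. A \emph{functor} of
paracategories is an assignment on objects and morphisms that preserves
identities and all composites defined in its source.
\end{para}

\subsection{Moduli spaces}

\begin{para}[The category $\cT$]
Spaces have the homotopy type of CW complexes, and maps, actions and
equivariance are all understood in the homotopy category. Homology and
cohomology have rational coefficients, and
$K(X)=[X,\mathrm{BU}\times\mathbb{Z}]$. Ranks are locally constant
functions, and formulae involving them are read on each connected
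component.

An object of $\cT$ is a space~$X$ with a compact torus~$T_X$ and an
action $\odot\colon\B T_X\times X\to X$. A morphism $f\colon X\to Y$ is
a homomorphism $f^\sharp\colon T_Y\to T_X$ together with a
$\B T_Y$-equivariant map $f\colon X\to Y$.

Put $\Lambda_X=\mathrm{Hom}(\mathrm{U}(1),T_X)\otimes\Q$. A
character~$\lambda$ of~$T_X$ gives a linear form $\lambda(z)$
on~$\Lambda_X$ and a line bundle $L_\lambda$ on~$\B T_X$. We identify
\[
  \HH^\bullet(\B T_X\times X)=\HH^\bullet(X)[z]\ ,
  \qquad c_1(L_\lambda)=\lambda(z)\ .
\]
A class $E\in K(X)$ has \emph{weight}~$\lambda$ if
$\odot^*E=L_\lambda\boxtimes E$.
\end{para}

\begin{para}[The paracategory $\cT'$]
An object of $\cT'$ is an object $X$ of~$\cT$ with a class
$\TT_X\in K(X)$ of weight zero, called its \emph{obstruction theory}.
We write $\vdim=\rank\TT_X$. A morphism of $\cT'$ is a morphism
$f\colon X\to Y$ of~$\cT$ such that
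\begin{equation}\label{eq-weights}
  -\nu_f=\TT_X-f^*\TT_Y=\sum_\lambda E_\lambda
\end{equation}
is a finite sum of classes $E_\lambda$ of weight~$\lambda$, with $E_0$
the class of a vector bundle.

A chain in $\cT'$ has a composite if its composite in~$\cT$ again
satisfies this condition. We do not require the same of its partial
composites.
\end{para}

\begin{para}[The translation operator]
For $X\in\cT$, let $(b_k)$ be the basis of $\HH_\bullet(\B T_X)$ dual to
the monomials~$z^k$. As in \cite[Definition~2.5]{gjt}, put
$\tau_X(z)\,a=\sum_k z^k\,{\odot_*}(b_k\boxtimes a)$ for
$a\in\HH_\bullet(X)$. Equivalently,
\begin{equation}\label{eq-transpose}
  \langle\tau_X(z)\,a,\gamma\rangle=\langle a,\odot^*\gamma\rangle
  \qquad\text{for all }\gamma\in\HH^\bullet(X)\ .
\end{equation}
The multiplication of $\B T_X$ pulls $z$ back to $z+w$. So the axioms
for an action and for an equivariant map give
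\begin{equation}\label{eq-tau}
\begin{gathered}
  \tau_X(0)=\id\ ,\qquad
  \tau_X(z)\circ\tau_X(w)=\tau_X(z+w)\ ,\\
  \tau_Y(z')\circ f_*=f_*\circ\tau_X(f^\sharp z')\ .
\end{gathered}
\end{equation}
In particular, $\tau_X(z)$ is the exponential of its linear term, which
is the definition used in \cite[\S2.3.2]{bu}.
\end{para}

\begin{para}[Chern polynomials and Euler classes]
For a space~$S$ and $F\in K(S)$, write
\[
  c(F;t)=\sum_{i\geqslant0}t^{\rank F-i}\,c_i(F)\ .
\]
We call this the \emph{Chern polynomial} of~$F$, although the sum may
be infinite. Its cap product with any homology class is a finite sum.
If $F$ is a vector bundle, it is a polynomial in~$t$ whose constant term
is the Euler class $e(F)$. We need the two standard identities
\begin{equation}\label{eq-chern}
  c(F+G;t)=c(F;t)\,c(G;t)\ ,\qquad
  c(L\otimes F;t)=c\bigl(F;t+c_1(L)\bigr)\ ,
\end{equation}
where $L$ is a line bundle, and the last term is expanded in powers of
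$c_1(L)/t$. The first is the Whitney formula. In the second, both sides
take sums in~$F$ to products, and they agree when $F$ is a line bundle.
It therefore follows from the splitting principle, since rational
cohomology classes are detected on finite complexes.

For a class $E=\sum_\lambda E_\lambda$ as in~\eqref{eq-weights}, the
\emph{equivariant Euler class} is
\begin{equation}\label{eq-euler}
  e_z(E)=e(E_0)\cdot\prod_{\lambda\neq0}c\bigl(E_\lambda;\lambda(z)\bigr)\ .
\end{equation}
The class $e_z(-\nu_f)$ is written $e_z^{-1}(\nu_f)$ in~\cite{bu}.
\end{para}

\section{Vertex induction}

\subsection{Vertex induction for spaces}

\begin{para}[Series with a parameter]\label{para-series}
For a $\Q[t]$-module~$M$, define
\[
  M\{z\}=M\ps{z}\,\bigl[(t+\lambda(z))^{-1}:\lambda\neq0\bigr]\ ,
\]
where $\lambda$ runs over the non-zero linear forms in~$z$. This is a
functor of~$M$. It preserves injections, because localization is exact.

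With $\zeta$ as in \S\ref{para-comp}, the substitution $z\mapsto\zeta$
in power series extends uniquely to a map
\[
  \iota\colon M\{z\}\longrightarrow M\{z_n\}\cdots\{z_1\}\ ,
\]
natural in~$M$. Indeed, if $\lambda\neq0$, then
$\lambda(\zeta)=\lambda_1(z_1)+\cdots+\lambda_k(z_k)$ for some
$k\geqslant1$ and linear forms $\lambda_i$ with $\lambda_k\neq0$. So
$t+\lambda(\zeta)$ acts invertibly on the target, with inverse
\[
  \sum_{j\geqslant0}\bigl(t+\lambda_k(z_k)\bigr)^{-j-1}
  \bigl(-\lambda_1(z_1)-\cdots-\lambda_{k-1}(z_{k-1})\bigr)^j\ .
\]

If $t$ is invertible on~$M$, then $M\{z\}=M\ps{z}$, and $\iota$ is just
substitution. If $t$ acts as zero, then $M\{z\}\subset M\ls{z}$, and
$\iota$ is the expansion in~\eqref{eq-comp}.
\end{para}

\begin{theorem}\label{thm-main}
The assignments
\begin{align*}
  X&\longmapsto
    \bigl(\Lambda_X,\ V_X=\HH_{\bullet+2\vdim}(X),\ \tau_X\bigr)\ ,\\
  (f\colon X\to Y)&\longmapsto
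    V(f)(z)=f_*\circ\tau_X(z)\circ\bigl((-)\cap e_z(-\nu_f)\bigr)\ ,
\end{align*}
with $V(f)^\sharp=f^\sharp$, define a functor of paracategories
$V\colon\cT'\to\mathsf{VS}_\Q$.
\end{theorem}

\begin{proof}
Each $V_X$ is a vertex space by~\eqref{eq-tau}. Capping with
$e_z(-\nu_f)$ lowers degrees by $2\rank\TT_X-2\rank\TT_Y$, so $V(f)$ is
a premap. Clearly $V(\id)=\id$. It remains to prove that
\begin{equation}\label{eq-goal}
  V(f_n)(z_n)\circ\cdots\circ V(f_1)(z_1)=\iota\,V(h)(\zeta)
\end{equation}
whenever $f_i\colon X_{i-1}\to X_i$ and $h=f_n\circ\cdots\circ f_1$ are
morphisms of~$\cT'$. The chains $(\id,f)$ and $(f,\id)$ then show that
each $V(f)$ is a map of vertex spaces.

Let $C_X=(-)\cap c(\TT_X;t)$. This is an automorphism of
$V_X[t^{\pm1}]$, with inverse $(-)\cap c(-\TT_X;t)$. For
$f\colon X\to Y$, put
\begin{equation}\label{eq-w}
  W(f)(z)=C_Y^{-1}\circ f_*\circ\tau_X(z)\circ C_X\ .
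\end{equation}
When these operators are composed, the inner factors $C$ and $C^{-1}$
cancel, so \eqref{eq-tau} gives
\[
  W(f_n)(z_n)\circ\cdots\circ W(f_1)(z_1)
  =C_{X_n}^{-1}\circ h_*\circ\tau_{X_0}(\zeta)\circ C_{X_0}
  =W(h)(\zeta)\ .
\]

By Lemma~\ref{lem-limit} below, every morphism $f$ of $\cT'$ gives a
commutative diagram of $\Q[t]$-modules
\[
\begin{tikzcd}[column sep=large]
  {V_X[t^{\pm1}]} \ar[d,"W(f)(z)"']
  & {V_X[t]} \ar[l,hook'] \ar[r,two heads,"{t=0}"] \ar[d]
  & V_X \ar[d,"V(f)(z)"] \\
  {V_Y[t^{\pm1}]\{z\}}
  & {V_Y[t]\{z\}} \ar[l,hook'] \ar[r,"{t=0}"]
  & {V_Y\{z\}}\rlap{ .}
\end{tikzcd}
\]
We have just proved \eqref{eq-goal} for the left column. Both sides
of~\eqref{eq-goal} are compatible with the horizontal arrows, by the
naturality in \S\ref{para-series}. So it holds for the middle column,
because
\[
  V_{X_n}[t]\{z_n\}\cdots\{z_1\}\longrightarrow
  V_{X_n}[t^{\pm1}]\{z_n\}\cdots\{z_1\}
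\]
is injective. Setting $t=0$ gives it for the right column.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $f\colon X\to Y$ be a morphism of $\cT'$. Then the
operator~\eqref{eq-w} sends $V_X[t]$ into $V_Y[t]\{z\}$, and reduces to
$V(f)(z)$ at $t=0$.
\end{lemma}

\begin{proof}
Write $E=-\nu_f=\sum_\lambda E_\lambda$. For $a\in V_X$ and
$\gamma\in\HH^\bullet(Y)$, we compute in $\Q[t^{\pm1}]\ps{z}$ that
\begin{align*}
  \langle W(f)(z)\,a,\gamma\rangle
  &=\bigl\langle a,\ c(\TT_X;t)\cdot
      {\odot^*}f^*\bigl(c(-\TT_Y;t)\cdot\gamma\bigr)\bigr\rangle\\
  &=\bigl\langle a,\ c(\odot^*E;t)\cdot{\odot^*}f^*\gamma\bigr\rangle\ ,
\end{align*}
using first~\eqref{eq-transpose}, and then the Whitney formula and the
fact that $\TT_X$ has weight zero. Since
$\odot^*E=\sum_\lambda L_\lambda\boxtimes E_\lambda$, it follows
from~\eqref{eq-chern} and~\eqref{eq-transpose} that
\begin{equation}\label{eq-explicit}
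  W(f)(z)\,a=f_*\circ\tau_X(z)
  \Bigl(a\cap\prod_\lambda c\bigl(E_\lambda;t+\lambda(z)\bigr)\Bigr)\ .
\end{equation}
The cap product is a finite sum. As $E_0$ is a vector bundle, the factor
with $\lambda=0$ is a polynomial in~$t$ with constant term $e(E_0)$.
Hence the only denominators are the $t+\lambda(z)$ with $\lambda\neq0$,
and at $t=0$ the product becomes~\eqref{eq-euler}.
\end{proof}

\subsection{Vertex induction for stacks}

\begin{para}[Faces]\label{para-faces}
Let $\cX$ be a derived algebraic stack, locally of finite presentation
over~$\mathbb{C}$. As in \cite[\S4.3]{bu}, we assume that its classical
truncation is a quasi-separated algebraic $1$-stack, whose stabilizers
are affine and whose inertia is separated.

For a lattice~$\Lambda$, let $T_\Lambda$ be the algebraic torus with
cocharacter lattice~$\Lambda$. A \emph{face}~$\alpha$ of~$\cX$, in the
integral version of the terminology of~\cite{intrinsic}, is a
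lattice~$\Lambda_\alpha$ together with a connected component
\[
  \cX_\alpha\subset\mathrm{Map}({*}/T_{\Lambda_\alpha},\cX)
\]
of the derived mapping stack. The group stack ${*}/T_{\Lambda_\alpha}$
acts on $\cX_\alpha$ by translating the source.

A morphism of faces $f\colon\alpha\to\beta$ is a homomorphism
$\Lambda_\alpha\to\Lambda_\beta$ such that restriction along
$\B f\colon{*}/T_{\Lambda_\alpha}\to{*}/T_{\Lambda_\beta}$ carries
$\cX_\beta$ into $\cX_\alpha$. The resulting map
$f^\circ\colon\cX_\beta\to\cX_\alpha$ is
${*}/T_{\Lambda_\alpha}$-equivariant, and is functorial in~$f$. We write
$\mathsf{Face}(\cX)$ for the category of faces. The \emph{special} faces
form a full subcategory $\mathsf{Face}^{\mathrm{sp}}(\cX)$, whose
definition will not be needed.
\end{para}

\begin{para}[Tangent weights]\label{para-tangent}
We use two standard facts about stacks.

First, the topological realization $|{-}|$, which defines the homology
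of a stack, preserves finite products and sends
${*}/\mathbb{G}_{\mathrm{m}}$ to $\mathrm{BU}(1)$. A perfect complex on
a stack~$\mathcal{S}$ has a class in $K(|\mathcal{S}|)$, compatibly with
pullbacks, direct sums and tensor products. See
Blanc~\cite[\S\S3--4]{blanc}.

Second, a quasi-coherent complex on ${*}/T_\Lambda\times\mathcal{S}$ is
the same as a $\Lambda^\vee$-graded one on~$\mathcal{S}$. For the
evaluation map
$\ev_\alpha\colon{*}/T_{\Lambda_\alpha}\times\cX_\alpha\to\cX$, we may
thus decompose the pullback of the tangent complex as
\[
  \ev_\alpha^*\TT_\cX\simeq
  \bigoplus_{\lambda\in\Lambda_\alpha^\vee}
  L_\lambda\boxtimes\TT_{\alpha,\lambda}\ .
\]
The tangent complex of the mapping stack $\cX_\alpha$ is the pushforward
of this complex to~$\cX_\alpha$, namely $\TT_{\alpha,0}$. See
Halpern-Leistner and Preygel~\cite[\S5.1]{hlp}, and also Kinjo, Park and
Safronov~\cite[\S5]{kps}.

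We say that $\cX$ has \emph{finite tangent weights} if, for each
face~$\alpha$, only finitely many $\TT_{\alpha,\lambda}$ are non-zero.
\end{para}

\begin{theorem}\label{thm-stack}
Suppose that $\cX$, as in \S\ref{para-faces}, has finite tangent
weights. Then
\begin{align*}
  \alpha&\longmapsto\bigl(\Lambda_\alpha\otimes\Q,\
    \HH_{\bullet+2\vdim}(\cX_\alpha),\ \tau_{|\cX_\alpha|}\bigr)\ ,\\
  (f\colon\alpha\to\beta)&\longmapsto
    (f^\circ)_*\circ\tau_{|\cX_\beta|}(z)\circ
    \bigl((-)\cap e_z(-\nu_{f^\circ})\bigr)\ ,
\end{align*}
where $\nu_{f^\circ}=(f^\circ)^*\TT_{\cX_\alpha}-\TT_{\cX_\beta}$, is a
functor $\mathsf{Face}(\cX)^{\mathrm{op}}\to\mathsf{VS}_\Q$. In
particular, it restricts to a functor on
$\mathsf{Face}^{\mathrm{sp}}(\cX)^{\mathrm{op}}$.
\end{theorem}

\begin{proof}
Let $m$ be the multiplication of ${*}/T_{\Lambda_\alpha}$. The action
$\odot$ and the map $f^\circ$ satisfy, by definition,
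\[
  \ev_\alpha\circ(\id\times\odot)\simeq\ev_\alpha\circ(m\times\id)\ ,
  \qquad
  \ev_\alpha\circ(\id\times f^\circ)\simeq\ev_\beta\circ(\B f\times\id)\ .
\]
Pull back $\TT_\cX$ along these maps, and compare graded pieces. The
first relation shows that $\TT_{\alpha,\lambda}$ has weight~$\lambda$.
The second gives
$(f^\circ)^*\TT_{\alpha,0}\simeq\bigoplus_{\mu\circ f=0}\TT_{\beta,\mu}$,
so that
\[
  \nu_{f^\circ}=\sum_{\mu\neq0,\ \mu\circ f=0}\TT_{\beta,\mu}\ .
\]
This sum is finite, and has no term of weight zero. Therefore
$\alpha\mapsto(|\cX_\alpha|,\TT_{\alpha,0})$ is a functor
$\mathsf{Face}(\cX)^{\mathrm{op}}\to\cT'$, and we compose it with the
functor of Theorem~\ref{thm-main}.
\end{proof}

\section{Examples}
\stepcounter{subsection}

\begin{para}[A line bundle]
Let $X=Y=\mathrm{BU}(1)$, with $f$ the identity map. Let
$T_X=\mathrm{U}(1)$, with $\B T_X$ acting by tensor product, and let
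$T_Y$ be trivial. Take $\TT_X=0$, and let $\TT_Y=L$ be the universal
line bundle. On the Pontryagin ring $\HH_\bullet(X)=\Q[s]$, the operator
$\tau_X(z)$ is multiplication by $\mathrm{e}^{zs}$, and $c_1(L)$ acts
as~$\partial_s$. Formula~\eqref{eq-explicit} then reads
\[
  (t+\partial_s)^{-1}\bigl(\mathrm{e}^{zs}\,a\bigr)
  =\mathrm{e}^{zs}\sum_{k\geqslant0}
   \frac{(-\partial_s)^k\,a}{(t+z)^{k+1}}\ .
\]
The operator $(t+\partial_s)^{-1}$ has no value at $t=0$. The right-hand
side does have one, and it is $V(f)(z)\,a$.
\end{para}

\begin{para}[Joyce vertex algebras]
Let $X\in\cT'$ have torus $\mathrm{U}(1)$, and suppose that it is a
commutative monoid in~$\cT$, with Pontryagin product~$*$. Equip $X^n$
with the sum of the obstruction theories of its factors, and suppose
that the sum maps $X^n\to X$ lie in~$\cT'$. Joyce's product is vertex
induction along these maps, so Lemma~\ref{lem-limit} gives
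\[
  a_1(z_1)\cdots a_n(z_n)=
  \Bigl[\,C_X^{-1}\bigl(\tau_X(z_1)\,C_Xa_1*\cdots*
  \tau_X(z_n)\,C_Xa_n\bigr)\Bigr]_{t=0}\ .
\]
In this sense, Joyce's product is a limit of conjugates of a product
without poles.

For instance, let $X=\mathrm{BU}\times\mathbb{Z}$ and
$\TT_X=-U^\vee\cdot U$, where $U$ is the universal class. If $a_i$ is the
class of a point in the component of rank~$r_i$, then
by~\eqref{eq-explicit} the expression in brackets is
\[
  \prod_{i<j}\bigl(t^2-(z_i-z_j)^2\bigr)^{r_ir_j}\cdot
  \tau_X(z_1)\,a_1*\cdots*\tau_X(z_n)\,a_n\ .
\]
At $t=0$ we recover the factors $(-1)^{r_ir_j}(z_i-z_j)^{2r_ir_j}$ of
\cite[\S6.1.3]{bu}.
\end{para}

\end{document}
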